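\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,times}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{hyperref}
\setlist[enumerate]{nosep,topsep=0.3em,label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\Greedy}{\textsc{Greedy}}

\title{A Quasi-Polynomial $(3+\eps)$-Approximation for Deadline TSP\\ with Arbitrary Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Deadline TSP, a vehicle starts at a root and earns the prize of each vertex that it reaches by the deadline of that vertex. The best published guarantee in polynomial time is $O(\log n)$. Friggstad and Swamy obtained a constant factor in time $n^{O(\log(n\Delta))}$ for integer distances up to $\Delta$. This is exponential on general inputs, and hard deadlines rule out the usual remedy of rounding the distances.

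We remove the dependence on $\Delta$ from the exponent. For every fixed $\eps>0$, we give a deterministic $(3+\eps)$-approximation that runs in time $n^{O(\log^4 n)}$ times a polynomial in the input length and violates no deadline. More generally, an $\alpha$-approximation for point-to-point Orienteering yields a $(1+\eps)(\alpha+1)$-approximation for Deadline TSP. The guarantee extends to prizes that decrease arbitrarily over time.

Our approach carries the guessing of small cuts, developed by N\"agele and Zenklusen for chain-constrained spanning trees, over to routing with deadlines. We show that some nearly optimal walk can be split evenly by cuts with polylogarithmically many edges, once a few of its parts have been handed to an Orienteering algorithm. The walks returned for these parts are passed explicitly to the subproblems, and the loss they cause does not grow with the depth of the recursion.
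\end{abstract}

\section{Introduction}

In many routing tasks there is not enough time to serve all customers, and one has to choose whom to visit. The basic problem of this type is Orienteering, which asks for a walk of bounded length that visits vertices of maximum total prize. Blum, Chawla, Karger, Lane, Meyerson, and Minkoff~\cite{BCKLMM07} showed that it is APX-hard and gave the first constant-factor approximation. Bansal, Blum, Chawla, and Meyerson~\cite{BBCM04} obtained a factor of $3$ even when both endpoints of the walk are prescribed, and Chekuri, Korula, and P\'al~\cite{CKP12} improved this to $2+\eps$.

Much less is known for Deadline TSP, where every vertex has its own deadline. On $n$ vertices, the $O(\log n)$-approximation of~\cite{BBCM04} is still the best published guarantee in polynomial time. Constant factors are available if there are only constantly many different deadlines, as shown by Chekuri and Kumar~\cite{CK04}, or if deadlines may be exceeded by a factor of $1+\eps$~\cite{BBCM04,FL19}. Algorithms for more general problems do not close the gap. The recursive greedy algorithm of Chekuri and P\'al~\cite{CP05} handles time windows and submodular prizes in quasi-polynomial time, but it also loses a logarithmic factor. The recent polynomial-time algorithms for Submodular Orienteering~\cite{RZ26,Roh26} lose more than that.

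Friggstad and Swamy~\cite{FS21} were the first to reach a constant factor in general metrics without relaxing the deadlines. For integer distances of at most $\Delta$, they guess $O(\log(n\Delta))$ vertices of an optimal walk and then find walks between them, in time $n^{O(\log(n\Delta))}$. They call this \emph{almost} quasi-polynomial, because the exponent contains the encoding length of the distances. Ren and Salavatipour~\cite{RS25} obtained approximation schemes for doubling metrics and for graphs of bounded treewidth, again with a power of $\log\Delta$ in the exponent. As they point out, one cannot reduce $\Delta$ by scaling and rounding, since even a tiny perturbation can make a walk late. Indeed, a good solution may have to respect its deadlines at $\Omega(n)$ different scales of precision.

These works therefore leave open whether Deadline TSP has a constant-factor approximation in quasi-polynomial time. They do not even exclude that every constant factor is NP-hard when distances are given in binary.

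\medskip

We answer this question with an approach from constrained spanning trees. The dynamic program of N\"agele and Zenklusen~\cite{NZ23} rests on two ideas. First, cuts that contain only $O(\log n)$ edges of the solution are guessed, together with a pattern describing how these edges fit together, and the other cuts are left to a relaxation. Second, each step works with an explicit partial solution rather than only its value. This partial solution need not resemble the optimum, so the analysis has to cope with whichever one was computed.

Deadline TSP comes with no family of cuts, and an optimal walk need not have useful small ones. Our main task is to create them. We show that, after giving up an $\eps$-fraction of the prize, every part of the walk is of one of two kinds at any given scale. Either it is nearly straight, and then it crosses suitable balls only a few times, or it has so much time to spare that an Orienteering algorithm may reroute it freely.

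\subsection{Our results}

We start with the formal problem statement. Distinct vertices are allowed to be at distance zero.

\begin{mdframed}
\textbf{Deadline TSP:} Let $(V,d)$ be a metric space on $n$ vertices, let $r\in V$, and let $w\colon V\to\mathbb{R}_{\geq0}$ and $D\colon V\to\mathbb{R}_{\geq0}$ be prizes and deadlines. A walk starts in $r$ at time $0$, moves at unit speed, and \emph{collects} each vertex $v$ that it visits no later than $D(v)$. Find a walk that maximizes the total prize of the collected vertices.
\end{mdframed}

We write $\OPT$ for the optimal prize. A $\beta$-approximation returns a walk with prize at least $\OPT/\beta$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic $(3+\eps)$-approximation algorithm for Deadline TSP whose running time is $n^{O(\log^4 n)}$ times a polynomial in the input length.
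\end{theorem}

Thus, no factor larger than $3$ is NP-hard unless all of NP can be solved in quasi-polynomial time. We do not obtain polynomial running time, and that question remains open. Also, when $\Delta$ is polynomial in $n$, our exponent is larger than the one in~\cite{FS21}.

Theorem~\ref{thm:main} follows from a reduction to the next problem.

\begin{mdframed}
\textbf{Point-to-Point Orienteering:} Given $(V,d)$, prizes, vertices $a,b\in V$, and a bound $\ell\geq d(a,b)$, find an $a$-$b$ walk of length at most $\ell$ that maximizes the total prize of the visited vertices.
\end{mdframed}

\begin{theorem}\label{thm:reduction}
Let $\eps\in(0,1]$. Given an $\alpha$-approximation algorithm for Point-to-Point Orienteering on $(V,d)$, one can compute a $(1+\eps)(\alpha+1)$-approximation for Deadline TSP on $(V,d)$ using $n^{O(\eps^{-4}\log^4 n)}$ arithmetic operations and calls to that algorithm.
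\end{theorem}

The number of operations does not depend on the numbers in the input. Up to the factor $1+\eps$, the guarantee is the one that Chekuri and Kumar~\cite{CK04} proved for constantly many deadlines.

Finally, we consider prizes that decay over time, a setting also studied in~\cite{FS21}.

\begin{mdframed}
\textbf{Monotone-Reward TSP:} As Deadline TSP, except that a vertex $v$ first visited at time $t$ earns $\pi_v(t)$. Here $\pi_v$ is given by a list of pairs $(T,p)$ with $T,p\geq0$, and $\pi_v(t)$ is the largest $p$ among the pairs with $t\leq T$, or $0$ if there is none.
\end{mdframed}

\begin{theorem}\label{thm:monotone}
The guarantee and running time of Theorem~\ref{thm:main} also hold for Monotone-Reward TSP, even if the walk must reach a prescribed end vertex by a prescribed time.
\end{theorem}

Besides~\cite{NZ23}, we use several known ideas. The excess of a walk is due to~\cite{BCKLMM07}. Skipping parts of a walk to gain time, and spending this time on rerouting later parts, is central in~\cite{FS21}. Ways of doing so with a $1+\eps$ loss appear in~\cite{CH08,RS25}. The greedy analysis behind the factor $\alpha+1$ is from~\cite{CK04}, and recursing on the uncollected vertices is from~\cite{CP05}. Finding small cuts by averaging over distance cuts is used in~\cite{BCKLMM07,TVZ22}, and separators from a smallest heavy ball appear in~\cite{HM06}. What is new are the structural statements in Theorem~\ref{thm:structure} and Lemma~\ref{lem:separator}, which hold in all metrics and for any number of scales, and the recursion built on them.

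\paragraph{Organization of the paper}
Section~\ref{sec:overview} defines the solutions that we compete with and derives Theorems~\ref{thm:main} and~\ref{thm:reduction} from two statements about them. Section~\ref{sec:recursion} presents the recursion and proves the first statement. Section~\ref{sec:structure} proves the second, that such solutions are nearly optimal. Section~\ref{sec:monotone} proves Theorem~\ref{thm:monotone}. Appendix~\ref{app:example} shows why guessing all parts of a walk at once cannot work.

\section{Overview of our approach for Deadline TSP}\label{sec:overview}

Throughout, $n\geq2$, and $\log$ is the binary logarithm. We allow walks to wait. This is harmless, because deleting the waiting times delays no visit.

A \emph{schedule} consists of distinct vertices $u_0=r,u_1,\dots,u_m$ and times $t_0=0,t_1,\dots,t_m$ with $t_{i+1}\geq t_i+d(u_i,u_{i+1})$. Its prize is $\sum_i w(u_i)$, and the \emph{slack} of index $i$ is $D(u_i)-t_i$. For a set $Z$ of indices, let $V(Z)\coloneqq\{u_i\mid i\in Z\}$. An \emph{interval} $[i,j]$ is the index set $\{i,\dots,j\}$. Its \emph{edges} are its pairs of consecutive indices, and its \emph{excess} is
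\[
\ex[i,j]\coloneqq t_j-t_i-d(u_i,u_j)\geq0\enspace.
\]
The triangle inequality gives
\begin{equation}\label{eq:super}
\ex[i,k]\geq\ex[i,j]+\ex[j,k]\qquad\text{for all } i\leq j\leq k\enspace.
\end{equation}
In particular, passing to a subinterval does not increase the excess.

We call an interval \emph{easy} if its excess is at most the slack of each of its indices. Subintervals of easy intervals are easy. On an easy interval, the order of the visits does not matter, and so an Orienteering algorithm can take care of it. If a good schedule had only a few easy intervals, we could guess all of them. In general, $\Omega(n)$ are needed (see Appendix~\ref{app:example}). We aim for the following weaker property, which limits the complexity of a schedule at each single scale.

\begin{definition}[$\tau$-regular]\label{def:regular}
For $\tau\in\mathbb{Z}_{>0}$, a schedule is \emph{$\tau$-regular} if there are \emph{levels} $0=\sigma_0\leq\sigma_1\leq\dots\leq\sigma_m$ with the following properties.
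\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item\label{R1} Every index $i$ has slack at least $\sigma_i/2$.
\item\label{R2} For every index $z$, the interval $[0,z]$ does not contain $\tau$ edge-disjoint intervals that each have excess larger than $2\sigma_z$.
\item\label{R3} If $\sigma_i<\sigma_j$, then $d(u_i,u_j)>\sigma_i/(8n)$.
\end{enumerate}
\end{definition}

One can read $\sigma_z$ as the precision with which the schedule has to be followed at index $z$. By~\ref{R2}, at this precision the whole past consists of at most $\tau$ shortest paths. By~\ref{R3}, a small ball cannot be visited at many large levels.

We will also guess times, so these must come from a short list. A \emph{defect} is a number $d(a,b)+d(b,c)-d(a,c)$ with $a,b,c\in V$. Let $\T_\tau$ be the set of all numbers
\[
S+k\cdot\frac{\delta}{4n}\enspace,
\]
where $S$ is the length of a walk from $r$ with at most $2\tau$ edges, $\delta$ is a defect, and $k\in\{0,1,\dots,9\tau n^2\}$. Then $0\in\T_\tau$ and $|\T_\tau|=n^{O(\tau)}$.

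The first of our two main ingredients is an algorithm that competes with all regular schedules.

\begin{theorem}\label{thm:recursion}
Let $\tau\geq\log n+8$ be an integer. Given an $\alpha$-approximation algorithm for Point-to-Point Orienteering, one can compute, with $n^{O(\tau^3\log n)}$ arithmetic operations and calls to that algorithm, a walk that collects at least a $1/(\alpha+1)$ fraction of the prize of every $\tau$-regular schedule with times in $\T_\tau$.
\end{theorem}

The second ingredient says that a logarithmic $\tau$ is enough.

\begin{theorem}\label{thm:structure}
Let $\eta\in(0,1/4]$ and $\tau\coloneqq\bigl\lceil 6(\lceil\log n\rceil+1)\,\eta^{-1}\ln(1/\eta)\bigr\rceil$. There is a $\tau$-regular schedule with times in $\T_\tau$ and prize at least $(1-2\eta)\OPT$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\eta\coloneqq\eps/4$, and choose $\tau$ as in Theorem~\ref{thm:structure}. Then $\tau\geq33(\log n+1)\geq\log n+8$. By Theorems~\ref{thm:recursion} and~\ref{thm:structure}, we find a walk with prize at least
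\[
\frac{1-\eps/2}{\alpha+1}\cdot\OPT\geq\frac{\OPT}{(1+\eps)(\alpha+1)}\enspace.
\]
The bound on the number of operations follows from $\tau^3=O(\eps^{-4}\log^3n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every fixed $\eps>0$, Point-to-Point Orienteering has a deterministic polynomial-time $(2+\eps)$-approximation~\cite{CKP12}.\footnote{General prizes reduce to unit prizes as usual. Delete the vertices that lie on no feasible walk, let $w_{\max}$ be the largest remaining prize, and replace each $v$ by $\lfloor n\,w(v)/(\eps w_{\max})\rfloor$ copies. This loses at most an $\eps$-fraction of the optimum.} We use it in Theorem~\ref{thm:reduction} and rescale $\eps$. All numbers that occur have polynomial encoding length.
\end{proof}

\section{The recursive approach for Deadline TSP}\label{sec:recursion}

This section proves Theorem~\ref{thm:recursion}. We fix $\tau\geq\log n+8$ and refer to the given Orienteering algorithm as the \emph{oracle}. For the analysis, we also fix a $\tau$-regular schedule with times in $\T_\tau$. All intervals refer to this schedule.

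\subsection{Handling few easy intervals following prior techniques}

A \emph{stop} is a pair in $V\times\T_\tau$. A \emph{leg} is an ordered pair of stops $\lambda=((a,s),(b,t))$ with $t-s\geq d(a,b)$. A \emph{route} for $\lambda$ is a walk that is in $a$ at time $s$ and in $b$ at time $t$. It collects the vertices that it visits by their deadlines. The leg of an interval $[i,j]$ is $((u_i,t_i),(u_j,t_j))$. The \emph{safe} vertices of $\lambda$ are
\[
E(\lambda)\coloneqq\bigl\{v\in V \bigm| D(v)\geq s+d(a,v)+\bigl(t-s-d(a,b)\bigr)\bigr\}\enspace.
\]

For a set $\Lambda$ of legs and a set $X\subseteq V$, the procedure $\Greedy(\Lambda,X)$ starts with $Y=\emptyset$ and treats the legs one after another. For $\lambda=((a,s),(b,t))$, it calls the oracle with endpoints $a,b$ and length bound $t-s$, where only the vertices in $(X\cap E(\lambda))\setminus Y$ keep their prize. It uses the result as the route for $\lambda$ and adds the visited vertices of $X\cap E(\lambda)$ to $Y$. The next lemma is essentially the argument of~\cite{CK04}.

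\begin{lemma}\label{lem:greedy}
The routes found by $\Greedy(\Lambda,X)$ collect all vertices of the final set $Y$. If $\Lambda$ consists of the legs of disjoint easy intervals with union $Z$, then
\[
\alpha\cdot w(Y)\geq w\bigl((V(Z)\cap X)\setminus Y\bigr)\enspace.
\]
\end{lemma}

\begin{proof}
A route for $\lambda=((a,s),(b,t))$ that visits $v$ does so by time $t-d(v,b)\leq t-d(a,b)+d(a,v)$. If $v\in E(\lambda)$, this is at most $D(v)$, which shows the first claim.

Let $\lambda$ be the leg of an easy interval $[i,j]$. Every $x\in[i,j]$ satisfies
\[
D(u_x)\geq t_x+\ex[i,j]\geq t_i+d(u_i,u_x)+\ex[i,j]\enspace,
\]
so $u_x\in E(\lambda)$. The walk $u_i,\dots,u_j$ is feasible in the oracle call for $\lambda$, and its prize in that call is at least $w((V([i,j])\cap X)\setminus Y)$, because $Y$ only grows. Hence the call increases $w(Y)$ by at least a $1/\alpha$ fraction of this amount. Summing over the intervals proves the second claim.
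\end{proof}

Adding $w(Y)$ to both sides shows that $\Greedy$ earns a $1/(\alpha+1)$ fraction of $w(V(Z)\cap X)$. Thus, it would suffice to know a partition of the schedule into easy intervals.

\subsection{Toward many intervals with small cuts, and the resulting challenges}

Since there may be too many easy intervals to guess at once, we want to recurse. The obvious choice is to split the schedule into an early and a late half. However, the two halves compete for the same vertices. Solving one after the other increases the approximation factor with every level of the recursion, and this is the source of the logarithm in~\cite{CP05}.

We therefore split the vertex set. Suppose that the schedule crosses a cut $S\subseteq V$ only a few times. We can then guess the crossing edges and the times at which they are used. The times play the role of the connectivity patterns in~\cite{NZ23}, as they determine how the pieces on the two sides fit together. Each side becomes a set of legs, and if each side counts only its own vertices, the two subproblems are independent.

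The natural cuts are the balls $B(c,\rho)\coloneqq\{v\in V\mid d(c,v)\leq\rho\}$. The part of the schedule with levels below $\rho$ is nearly straight at scale $\rho$ by~\ref{R2}, so it crosses a ball with a random radius of this order only $O(\tau)$ times. Parts with higher levels may cross it arbitrarily often. We will show that these parts are covered by few easy intervals, which we can pass to $\Greedy$. Their routes are not confined to one side of the cut, and they may take vertices that the schedule visits elsewhere. The subproblems therefore have to know these routes.

\subsection{Recursing on explicit partial solutions}

The \emph{cells} of a sequence of balls $B_1,\dots,B_q$ are the sets $C_j\coloneqq B_j\setminus(B_1\cup\dots\cup B_{j-1})$ for $j\leq q$, together with $C_{q+1}\coloneqq V\setminus(B_1\cup\dots\cup B_q)$. They partition $V$. The following lemma provides the cuts that we need.

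\begin{lemma}\label{lem:separator}
Let $Z$ be a nonempty set of indices. There are balls $B_1,\dots,B_q$ with $0\leq q\leq25\tau$, and a partition of $[0,m]$ into at most $620\tau^2$ intervals, each with a label in $\{0,\dots,q+1\}$, such that the following holds.
\begin{enumerate}
\item\label{sep:easy} Every interval with label $0$ is easy.
\item\label{sep:cell} Every interval $I$ with label $j\geq1$ satisfies $V(I)\subseteq C_j$.
\item\label{sep:half} For every $j\geq1$, at most $|Z|/2$ indices of $Z$ lie in intervals with label $j$.
\end{enumerate}
\end{lemma}

To \emph{split} a leg $(p,p''')$, we choose stops $p',p''$ such that $(p,p')$, $(p',p'')$, and $(p'',p''')$ are legs, and replace it by $(p,p')$ and $(p'',p''')$. Routes for the two new legs combine to a route for the old one, by moving directly from $p'$ to $p''$ and waiting if necessary. Cutting an interval at one of its edges corresponds to splitting its leg.

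The recursion is stated below. It returns a route for each leg in $\Lambda$. The \emph{value} of such a collection of routes is the total prize of the vertices in $X$ that they collect.

\begin{mdframed}
\textbf{Algorithm 1:} $\Solve(\Lambda,X,h)$ for a set $\Lambda$ of legs, $X\subseteq V$, and $h\in\mathbb{Z}_{\geq0}$
\begin{enumerate}[label=\arabic*.,itemsep=.3em]
\item If $h=0$, return the direct route for every leg.
\item Enumerate all ways to perform at most $620\tau^2$ splits on $\Lambda$, to choose $q\leq25\tau$ balls with cells $C_1,\dots,C_{q+1}$, and to partition the resulting legs into sets $\Lambda_0,\dots,\Lambda_{q+1}$. For each choice:
\begin{enumerate}[label=(\alph*)]
\item Run $\Greedy(\Lambda_0,X)$, and let $Y$ be its final set.
\item For $j=1,\dots,q+1$, call $\Solve(\Lambda_j,(X\cap C_j)\setminus Y,h-1)$.
\item Combine all routes obtained into routes for $\Lambda$.
\end{enumerate}
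\item Return a collection of routes of maximum value among those found.
\end{enumerate}
\end{mdframed}

The subproblems depend on the actual set $Y$, which may have little in common with the schedule. We therefore prove the guarantee for every set $X$.

\begin{lemma}\label{lem:solve}
Let $\Lambda$ consist of the legs of disjoint intervals whose union $Z$ satisfies $|Z|<2^h$. Then, for every $X\subseteq V$, the call $\Solve(\Lambda,X,h)$ returns routes of value at least $w(V(Z)\cap X)/(\alpha+1)$.
\end{lemma}

The factor does not depend on $h$. The reason is that the recursive calls never compete with each other. Only $\Greedy$ takes vertices away from them, and it earns the full prize of each such vertex.

\subsection{Details of the recursive approach}

We first record how~\ref{R2} is used.

\begin{lemma}\label{lem:cutting}
Consider a schedule with levels that satisfy~\ref{R2}. Let $z$ be an index, let $g\in\mathbb{Z}_{>0}$, and let $s\geq2\sigma_z/g$. Then $[0,z]$ can be partitioned into at most $g\tau$ intervals of excess at most $s$.
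\end{lemma}

\begin{proof}
Going from left to right, repeatedly take the longest interval of excess at most $s$. Let $x_1<x_2<\cdots$ be the first indices of these intervals. Then $\ex[x_k,x_{k+1}]>s$ whenever $x_{k+1}$ exists. Suppose that there are more than $g\tau$ intervals. By~\eqref{eq:super}, the $\tau$ edge-disjoint intervals $[x_{kg+1},x_{(k+1)g+1}]$ for $k=0,\dots,\tau-1$ then have excess larger than $gs\geq2\sigma_z$. This contradicts~\ref{R2}.
\end{proof}

We group the indices into \emph{classes}. One class consists of the indices of level $0$, and for each $k\in\mathbb{Z}$, one class consists of those with level in $[2^k,2^{k+1})$.

\begin{lemma}\label{lem:classes}
Every class can be partitioned into at most $8\tau$ easy intervals.
\end{lemma}

\begin{proof}
A nonempty class is an interval, because levels are nondecreasing. Let $z$ be its last index. We apply Lemma~\ref{lem:cutting} with $g=8$, taking $s=2^{k-1}$ for the class of $[2^k,2^{k+1})$ and $s=0$ for the class of level $0$. We then intersect the resulting intervals with the class. By~\ref{R1}, every index in the class has slack at least $s$.
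\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separator}]
We say that an index $i$ lies in a ball if $u_i$ does. Among all balls that contain more than $|Z|/2$ indices of $Z$, let $B(c,\rho)$ have the smallest radius. Let $B^*\coloneqq B(c,2\rho)$, which has diameter at most $4\rho$.

\emph{The intervals with label $0$.}
Let $F$ be the union of all classes that contain an index in $B^*$ of level at least $\rho$. By~\ref{R3}, all levels occurring in $B^*$, except possibly the largest, are less than $32n\rho$. If $\rho=0$, then only one level occurs in $B^*$. If $\rho>0$, then the range $[\rho,32n\rho)$ meets at most $\log n+7$ classes. In both cases, $F$ consists of at most $\log n+8\leq\tau$ classes. By Lemma~\ref{lem:classes}, we can partition $F$ into at most $8\tau^2$ easy intervals, which get label $0$. Note that
\begin{equation}\label{eq:low}
\text{every index in $B^*$ that is not in $F$ has level less than $\rho$.}
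\end{equation}

\emph{The balls.}
If $\rho=0$, we take $q=0$. Otherwise, the indices of level less than $\rho$ form an interval $[0,z]$. By Lemma~\ref{lem:cutting}, it can be partitioned into at most $\tau$ intervals of excess at most $2\rho$. For each of them that meets $B^*$, we call the subinterval from its first to its last index in $B^*$ a \emph{run}. Every index in $B^*$ of level less than $\rho$ belongs to a run. A run $[i,j]$ satisfies
\[
t_j-t_i=d(u_i,u_j)+\ex[i,j]\leq6\rho\enspace.
\]
Hence, the edges of all runs have total length at most $6\tau\rho$.

We divide each run into at most $25$ parts, such that the times within a part differ by less than $\rho/4$. From each part that meets $B(c,\rho)$, we pick one vertex in $B(c,\rho)$. This gives centers $c_1,\dots,c_q$ with $q\leq25\tau$. Every index in $B(c,\rho)$ of level less than $\rho$ is within distance $\rho/4$ of a center.

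For a center $c_j$, choose $\rho_j\in[\rho/4,\rho/2]$ uniformly at random. An edge of length $\ell$ has exactly one endpoint in $B(c_j,\rho_j)$ with probability at most $4\ell/\rho$. We can thus fix $\rho_j$ such that at most $24\tau$ edges of runs cross $B_j\coloneqq B(c_j,\rho_j)$. All balls $B_j$ are contained in $B^*$.

\emph{The other labels.}
Every index $i\notin F$ gets the label $j$ with $u_i\in C_j$, and we partition these indices into maximal intervals of equal label. Properties~\ref{sep:easy} and~\ref{sep:cell} hold by construction. For $j\leq q$, the ball $B_j$ has radius less than $\rho$, so it contains at most $|Z|/2$ indices of $Z$. By~\eqref{eq:low} and the choice of the centers, no index with label $q+1$ lies in $B(c,\rho)$, and so fewer than $|Z|/2$ indices of $Z$ have this label. This proves~\ref{sep:half}.

It remains to count the edges between different intervals of the partition. At most $16\tau^2$ of them touch an interval with label $0$. Any other such edge joins indices with labels $1\leq j<j'$. Its endpoint with label $j$ lies in $B_j$, and the other endpoint does not. By~\eqref{eq:low}, the endpoint in $B_j$ belongs to a run. So the edge either leaves that run, or it is an edge of the run that crosses $B_j$. There are at most $2\tau$ edges of the first type and at most $25\tau\cdot24\tau$ of the second. Altogether, there are at most $616\tau^2+2\tau+1\leq620\tau^2$ intervals.
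\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
We use induction on $h$. There is nothing to show if $Z=\emptyset$, which includes the case $h=0$. Otherwise, we apply Lemma~\ref{lem:separator} to $Z$ and intersect the intervals of $\Lambda$ with the partition it provides. This takes fewer than $620\tau^2$ splits, and all new stops have times in $\T_\tau$. Let $\Lambda_j$ be the legs of the resulting intervals with label $j$, and let $Z_j$ be the union of these intervals. The algorithm considers this choice together with the balls of Lemma~\ref{lem:separator}.

Let $Y$ be the set computed for this choice, and put $a_j\coloneqq w((V(Z_j)\cap X)\setminus Y)$. The intervals with label $0$ are easy, so Lemma~\ref{lem:greedy} gives $\alpha\cdot w(Y)\geq a_0$. For $j\geq1$, we have $V(Z_j)\subseteq C_j$ and $|Z_j|<2^{h-1}$. By induction, the $j$-th recursive call has value at least $a_j/(\alpha+1)$.

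The set $Y$ and the sets $(X\cap C_j)\setminus Y$ are pairwise disjoint subsets of $X$. Thus, the combined routes have value at least
\[
w(Y)+\frac{1}{\alpha+1}\sum_{j=1}^{q+1}a_j
\;\geq\;\frac{1}{\alpha+1}\Bigl(w(Y)+\sum_{j=0}^{q+1}a_j\Bigr)
\;\geq\;\frac{w(V(Z)\cap X)}{\alpha+1}\enspace.
\]
The returned routes are at least as good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Let $h_0\coloneqq\lfloor\log n\rfloor+1$. For every leg $\lambda$ that starts with the stop $(r,0)$, we call $\Solve(\{\lambda\},V,h_0)$, and we return the best route found. One of these legs is the leg of $[0,m]$, and $m+1\leq n<2^{h_0}$. So the guarantee follows from Lemma~\ref{lem:solve}.

For the running time, note that a call never handles more than $1+620\tau^2h_0$ legs. A split is determined by a leg and two stops, so there are $n^{O(\tau)}$ options for each split and $n^{O(\tau^3)}$ for all of them. There are at most $n^2$ different balls, which gives $n^{O(\tau)}$ options for $B_1,\dots,B_q$. The number of ways to label the legs is $(25\tau+2)^{O(\tau^2\log n)}\leq n^{O(\tau^3)}$. Hence, each call makes $n^{O(\tau^3)}$ operations, oracle calls, and recursive calls. As the recursion has depth $h_0$, the total is $n^{O(\tau^3\log n)}$.
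\end{proof}

\section{Constructing regular schedules}\label{sec:structure}

We now prove Theorem~\ref{thm:structure}, with $\eta$ and $\tau$ as stated there. The construction is needed only for the analysis.

By shortcutting, we may assume that an optimal walk visits distinct vertices $v_0=r,v_1,\dots,v_L$ without waiting and collects all of them. Let $t_i^*$ be the time at which it visits $v_i$, and let $\ex^*$ denote excess in this schedule. For each index $i$, let $s_i$ be the largest $s>0$ such that $[0,i]$ contains $\tau$ edge-disjoint intervals of excess at least $s$. We fix $\tau$ such intervals and call them the \emph{witnesses} of $i$. If there is no such $s$, we set $s_i\coloneqq0$. Then $0=s_0\leq s_1\leq\dots\leq s_L$, and
\begin{equation}\label{eq:few}
\text{$[0,i]$ does not contain $\tau$ edge-disjoint intervals with $\ex^*>s_i$.}
\end{equation}
The numbers $s_i$ will become our levels. We first create the slack for~\ref{R1}, then reorder the vertices to obtain~\ref{R3}, and finally round the times.

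\subsection{Creating slack at all scales}

Skipping the inner vertices of one witness of $i$ would save time $s_i$. The difficulty is to do this for most indices simultaneously, although their witnesses may overlap in any way and belong to $\Omega(n)$ different scales. We resolve this by sorting intervals by their number of edges, for which there are only logarithmically many scales.

\begin{lemma}\label{lem:skip}
There is a set $K\subseteq[0,L]$ with $0\in K$ and $\sum_{i\in K}w(v_i)\geq(1-2\eta)\OPT$ such that the walk through the vertices $v_i$ with $i\in K$, in their original order, reaches each $v_i$ at a time $t_i'\leq t_i^*-s_i$.
\end{lemma}

\begin{proof}
For $k\in\{0,\dots,\lceil\log n\rceil\}$ and integers $j\geq0$ with $j2^k\leq L$, let
\[
G_{k,j}\coloneqq[\,j2^k,(j+2)2^k\,]\cap[0,L]\enspace.
\]
We mark each pair $(k,j)$ independently with probability $p\coloneqq\eta/(2\lceil\log n\rceil+2)$. An index is \emph{skipped} if it lies strictly between the endpoints of $G_{k,j}$ for some marked pair. For each $k$, at most two pairs can cause this. So each index is skipped with probability at most $\eta$.

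We assign an interval $[a,b]$ with $a<b$ to the pair $(k,j)$ given by $2^{k-1}<b-a\leq2^k$ and $j=\lfloor a/2^k\rfloor$. Then $[a,b]\subseteq G_{k,j}$. Since $G_{k,j}$ has at most $2^{k+1}$ edges, at most three edge-disjoint intervals are assigned to the same pair. If $s_i>0$, the witnesses of $i$ are therefore assigned to at least $\tau/3$ different pairs. We call $i$ \emph{unlucky} if $s_i>0$ and none of these pairs is marked. This happens with probability at most $e^{-p\tau/3}\leq\eta$.

Let $K$ consist of the indices that are neither skipped nor unlucky. Then $0\in K$, and the expected prize of $K$ is at least $(1-2\eta)\OPT$. We fix an outcome that attains this bound.

Let $i\in K$. The difference $t_i^*-t_i'$ is the sum of $\ex^*[a,b]$ over all pairs $a<b\leq i$ that are consecutive in $K$. This proves the claim if $s_i=0$. Otherwise, some witness $I$ of $i$ is contained in an interval $G_{k,j}$ whose pair is marked. This interval starts before $i$, and as $i$ is not skipped, it ends no later than $i$. None of its inner indices is in $K$. Hence $I\subseteq G_{k,j}\subseteq[a,b]$ for one of the pairs in the sum, and $t_i^*-t_i'\geq\ex^*[a,b]\geq s_i$.
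\end{proof}

\subsection{Separating the levels}

Next, we move a vertex to an earlier position whenever this is very cheap compared with the slack available there. We go through $i\in K$ in increasing order. If $v_i$ is not yet in a group, we open a new \emph{group} with \emph{leader} $v_i$ and level $s_i$. Then, as long as some ungrouped vertex $v_j$ with $j\in K$ is within distance $s_i/(8n)$ of a member of the group, we add it to the group. In the optimal walk, no vertex comes before its leader.

A group $G$ of level $\sigma$ has a spanning tree whose edges have length at most $\sigma/(8n)$. So each member is within distance $\sigma/8$ of the leader. Moreover, there is a closed walk of length at most $|G|\,\sigma/(4n)$ that starts at the leader and visits all of $G$. We traverse these closed walks in the order of their leaders, moving directly from each leader to the next. Shortcutting gives a sequence $u_0=r,u_1,\dots,u_m$ that lists the groups one after another.

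Let $\sigma_y$ be the level of the group of $u_y$, and let $\ell_y$ be the length of the walk $u_0,\dots,u_y$. Then $0=\sigma_0\leq\dots\leq\sigma_m$. The next lemma leaves some room for rounding the times.

\begin{lemma}\label{lem:groups}
Let $t_0=0,t_1,\dots,t_m$ be times with
\begin{equation}\label{eq:wait}
\ell_y-\ell_x\leq t_y-t_x\leq\ell_y-\ell_x+\sigma_y/4\qquad\text{for all }x\leq y\enspace.
\end{equation}
Then $u_0,\dots,u_m$ with these times is a $\tau$-regular schedule with levels $\sigma_0,\dots,\sigma_m$.
\end{lemma}

\begin{proof}
The first inequality in~\eqref{eq:wait} shows that we have a schedule. If $\sigma_x<\sigma_y$, then $u_y$ was still ungrouped when the group of $u_x$ was completed. Thus $d(u_x,u_y)>\sigma_x/(8n)$, which is~\ref{R3}.

Let $x\leq y$, and let $v_a$ and $v_b$ be the leaders of $u_x$ and $u_y$. Then $a\leq b$ and $\sigma_y=s_b$. Between $u_x$ and $u_y$, the moves from leader to leader have total length at most $t_b'-t_a'$. The closed walks involved have total length at most $\sigma_y/4$, since the groups contain at most $n$ vertices in total. Together with~\eqref{eq:wait}, we obtain
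\begin{equation}\label{eq:time}
t_y-t_x\leq t_b'-t_a'+\sigma_y/2\enspace.
\end{equation}
For $x=0$, this and Lemma~\ref{lem:skip} give $t_y\leq t_b^*-\sigma_y/2$. The optimal walk collects $u_y$ no earlier than $v_b$, so $D(u_y)\geq t_b^*$. This proves~\ref{R1}.

For general $x$, we have $t_b'-t_a'\leq t_b^*-t_a^*$ and $d(u_x,u_y)\geq d(v_a,v_b)-\sigma_y/4$. Hence~\eqref{eq:time} implies
\[
\ex[x,y]\leq\ex^*[a,b]+\sigma_y\enspace.
\]
Now let $z$ be an index, and let $v_c$ be the leader of $u_z$. If $[x,y]\subseteq[0,z]$ has excess larger than $2\sigma_z$, then $[a,b]\subseteq[0,c]$ satisfies $\ex^*[a,b]>\sigma_z=s_c$. Because leaders appear in their original order, edge-disjoint intervals $[x,y]$ lead to edge-disjoint intervals $[a,b]$. Thus~\ref{R2} follows from~\eqref{eq:few}.
\end{proof}

\subsection{Rounding the times}

The time $\ell_y$ can be a sum of many long distances, and we need it up to an error that may be tiny in comparison. Property~\ref{R2} shows that $O(\tau)$ vertices are enough to describe it with this precision.

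\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The vertices $u_0,\dots,u_m$ have prize at least $(1-2\eta)\OPT$. By Lemma~\ref{lem:groups}, it suffices to find times in $\T_\tau$ that satisfy~\eqref{eq:wait}.

The times $\ell_y$ satisfy~\eqref{eq:wait}, so the corresponding schedule has property~\ref{R2}. Fix an index $y$. By Lemma~\ref{lem:cutting}, we can partition $[0,y]$ into at most $\tau$ intervals that have excess at most $2\sigma_y$ in this schedule. Let $S_y$ be the length of the walk that visits only the first and last vertices of these intervals. This walk starts in $r$ and has at most $2\tau$ edges, and
\begin{equation}\label{eq:S}
S_y\leq\ell_y\leq S_y+2\tau\sigma_y\enspace.
\end{equation}

If $\sigma_y=0$, we set $t_y\coloneqq\ell_y=S_y\in\T_\tau$. These indices form an initial part of the sequence. If $\sigma_y>0$, then $\sigma_y=\ex^*[a,b]$ for some interval $[a,b]$ of the optimal walk, and
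\[
\ex^*[a,b]=\sum_{i=a}^{b-1}\bigl(d(v_a,v_i)+d(v_i,v_{i+1})-d(v_a,v_{i+1})\bigr)
\]
is a sum of fewer than $n$ defects, all nonnegative. The largest of them, $\delta_y$, satisfies $\sigma_y/n\leq\delta_y\leq\sigma_y$. Going through these indices in increasing order, we let $t_y$ be the smallest number of the form $S_y+k\delta_y/(4n)$ with $k\in\mathbb{Z}_{\geq0}$ that is at least $t_{y-1}+d(u_{y-1},u_y)$.

We have $t_{y-1}+d(u_{y-1},u_y)\geq\ell_y\geq S_y$. So the waiting time added at $y$ is less than $\delta_y/(4n)\leq\sigma_y/(4n)$. As levels are nondecreasing, the total waiting time up to $y$ is at most $\sigma_y/4$, which proves~\eqref{eq:wait}. Finally, \eqref{eq:S} gives
\[
k=(t_y-S_y)\cdot\frac{4n}{\delta_y}\leq\Bigl(2\tau+\frac14\Bigr)\sigma_y\cdot\frac{4n^2}{\sigma_y}\leq9\tau n^2\enspace,
\]
and therefore $t_y\in\T_\tau$.
\end{proof}

\section{Extension to Monotone-Reward TSP}\label{sec:monotone}

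A decreasing reward can be written as a sum of prizes with deadlines, which reduces Monotone-Reward TSP to Deadline TSP (see also~\cite{FS21}). We only have to keep the number of copies of each vertex small. Times are not rounded.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Suppose first that the walk must reach a vertex $z$ by a time $T^*\geq d(r,z)$. We set $\pi_v(t)$ to zero for $t>T^*-d(v,z)$ and drop the requirement. This does not change the reward of any feasible walk. Conversely, any walk can be stopped at the last vertex where it earns a positive reward, and it then reaches $z$ in time.

Let $W\coloneqq\max_v\pi_v(d(r,v))$. We may assume $W>0$. Then $\OPT\geq W$, and no walk earns more than $W$ at a single vertex. Let $\theta_{-1}\coloneqq0$ and $\theta_k\coloneqq(1+\eps)^k\eps W/n$ for all $k\geq0$ with $\theta_k\leq W$. For each $v$ and each such $k$ with $\pi_v(0)\geq\theta_k$, we create a copy of $v$ with prize $\theta_k-\theta_{k-1}$. Its deadline is the last time $t$ with $\pi_v(t)\geq\theta_k$. The original vertices get prize zero.

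A walk that first reaches the location of $v$ at time $t$ can collect copies of $v$ whose total prize is the largest $\theta_k$ not exceeding $\pi_v(t)$, and no more. This amount lies between $\pi_v(t)/(1+\eps)-\eps W/n$ and $\pi_v(t)$. Hence, the new instance has optimum at least $(1-2\eps)\OPT$, and every walk in it gives a walk of at least the same reward in the original instance. It has $O(n\eps^{-1}\log(n/\eps))$ vertices. The claim follows from Theorem~\ref{thm:main} after rescaling $\eps$.
\end{proof}

\appendix
\section{Few easy intervals are not enough}\label{app:example}

The following example shows that a constant fraction of the optimal prize may require linearly many easy intervals. Enumerating all their endpoints at once then takes exponential time.

\begin{proposition}
For every $n\geq2$, there is an instance with $\OPT=n-1$ in which the vertices of any easy interval of any schedule have total prize at most $2$.
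\end{proposition}

\begin{proof}
Take a star with center $r$ and leaves $v_1,\dots,v_{n-1}$, where $d(r,v_i)=3^i$. The center has prize $0$ and deadline $0$. Leaf $v_i$ has prize $1$ and deadline $2\cdot3^i-3$. Visiting the leaves in increasing order reaches $v_i$ at time $2\sum_{j=1}^{i-1}3^j+3^i=2\cdot3^i-3$, so $\OPT=n-1$.

Suppose that an interval of some schedule contains three leaves $v_i,v_j,v_k$, visited in this order. Its excess is at least $d(v_i,v_j)+d(v_j,v_k)-d(v_i,v_k)=2\cdot3^j$. No schedule reaches $v_j$ before time $3^j$, so the slack at $v_j$ is less than $3^j$. Hence, the interval is not easy.
\end{proof}

\end{document}
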